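\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\UT}{U_2}
\DeclareMathOperator{\SUT}{SU_2}
\DeclareMathOperator{\PUT}{PU_2}
\DeclareMathOperator{\PSUT}{PSU_2}
\DeclareMathOperator{\SLT}{SL_2}
\DeclareMathOperator{\PGLT}{PGL_2}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\VM}{VM}
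\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}

\title{Translation lengths and the corank of cyclotomic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n=2^s$ or $n=3\cdot2^s$ with $n\geq 8$. Ingalls, Jordan, Keeton, Logan,
and Zaytman proved that the groups $\PUT$ and $\PSUT$ over $\Z[\zeta_n,1/2]$
have corank $2^{\Theta(n\log n)}$, and that the corank vanishes exactly for
$n=8,12,16,24$. We give a short proof. A count of coefficients modulo $2$
shows that these groups contain no short translations of their Bruhat-Tits
tree. A count of vertices shows that any cocompact lattice on a trivalent tree
without short translations has corank at least a tenth of its mass. These two
elementary facts replace the class number estimates and the Shimura curves of
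the earlier proofs. The eight values $n<128$ are settled by an Euler
characteristic identity and six tabulated class numbers.
\end{abstract}

\maketitle

\section{Introduction}

The following notation is in force except in Section \ref{sec:trees}.

\begin{notation}
Let $\zeta_m=e^{2\pi i/m}$ and $K_m=\Q(\zeta_m)$, and write $\Z_L$ for the
integers of a number field $L$. Fix $n=2^s$ or $n=3\cdot2^s$ with $n\ge8$,
and put
\begin{gather*}
\zeta=\zeta_n,\qquad \omega=\zeta_3,\qquad F=\Q(\zeta+\overline\zeta),\qquad
d=[F:\Q]=\phi(n)/2,\qquad R=\Z_F[1/2],\\
\Gamma_0=\PUT(\Z[\zeta,1/2]),\qquad \Gamma_1=\PSUT(\Z[\zeta,1/2]),\qquad
M_n=2^{1-d}\,|\zeta_F(-1)|.
\end{gather*}
The \textsf{corank} of a group is the supremum of the ranks of its free
quotients.
\end{notation}

The groups $\Gamma_0$ and $\Gamma_1$ arise in the exact synthesis of single
qubit gates. For $n=8,12,16,24$ the Clifford-cyclotomic gates generate
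$\Gamma_0$; see \cite{FGKM}. Sarnak \cite{Sa} conjectured that this happens
for no other multiple $n\geq8$ of $4$, and Ingalls, Jordan, Keeton, Logan, and
Zaytman proved it in \cite{IJKLZ1}. In \cite{IJKLZ2} they went on to ask
whether any set of torsion elements can generate. Their answer is the
following theorem, which we state with the explicit bounds that our proof
gives.

\begin{mtheorem}\label{main}
Let $\Gamma$ be $\Gamma_0$ or $\Gamma_1$.
\begin{enumerate}[\upshape (a)]
\item\label{main1}
For $n\geq128$ we have $1+M_n/10\leq\corank\Gamma\leq M_n+5/8$. As
$s\to\infty$,
\[
\corank\Gamma=2^{\Theta(s2^s)}=2^{\Theta(n\log n)}.
\]
\item\label{main2}
We have $\corank\Gamma=0$ exactly when $n\in\{8,12,16,24\}$. Consequently the
torsion elements of $\Gamma$ do not generate it when $n>24$.
\end{enumerate}
\end{mtheorem}

The corank is the first Betti number of the quotient of a trivalent tree by
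$\Gamma$, and the mass formula gives the size of this quotient. The difficulty
is to show that torsion does not fold it into a tree. This is done in two ways
in \cite{IJKLZ2}. The first classifies the quadratic $\Z_F$-orders responsible
for torsion, computes their conductors and unit indices, and estimates five
families of relative class numbers through Bernoulli numbers. It takes the
cases $n=32,48$ from the machine computations of \cite{IJKLZ3}. It also yields
an asymptotic formula for the corank, finer than Main Theorem \ref{main}, which
we do not reprove. The second, carried out for one of the two groups in each
family, combines the \v{C}erednik-Varshavsky uniformization of Shimura curves
with the Selberg-Zograf inequality.

We use the same tree and the same mass, but for $n\geq128$ we obtain the lower
bound without classifying or counting torsion elements. Two nearby folds facing
each other would produce a short translation of the tree. If there are no
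short translations, then folds are too sparse to destroy the homology
(Theorem \ref{thm:tree}). And there are none, because the trace of a short
translation would involve too many roots of unity to be the trace of a unitary
matrix (Theorem \ref{thm:length}).

Section \ref{sec:torsion} proves an Euler characteristic identity, which gives
the upper bound and the vanishing for $n\leq24$. Section \ref{sec:main}
assembles the proof. The four values $n=32,48,64,96$ are too small for Theorem
\ref{thm:length} to be of use. For these, and only these, we count embeddings
of quadratic orders as \cite{IJKLZ2} does. Since we work over $R$, just three
orders occur, and their class numbers can be bounded from published tables.
We use no result of \cite{FGKM,IJKLZ1,IJKLZ2,IJKLZ3}.

Several of the ideas have precedents. For hyperbolic orbifolds,
Fr\c{a}czyk and Raimbault \cite{FR} deduce genus growth from the scarcity of
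short geodesics. Fisher and Hurtado \cite{FH} replace spectral bounds by the
arithmetic Margulis lemma of Fr\c{a}czyk, Hurtado, and Raimbault in the
finiteness theorem for arithmetic reflection groups, a subject in which
Nikulin had earlier exploited pairs of nearby mirrors. Our argument is an
explicit analogue for trees. With an unspecified constant in place of $1/4$,
Theorem \ref{thm:length} follows from the height bound of Amoroso and Zannier
\cite{AZ}. Our direct proof combines the mean square of a cyclotomic integer,
as in Cassels \cite{Ca}, with an easy case of a weight estimate from coding
theory \cite{MCJ}. The identity in Section \ref{sec:torsion} is a form of
Brown's formula \cite{Br}; we prove it by the count of poles familiar from
finite rotation groups.

\section{Groups acting on a trivalent tree}\label{sec:trees}

In this section $\Gamma$ is any group acting on the trivalent tree $\Delta$
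with finite stabilizers and finitely many orbits of vertices. An element
$\gamma$ is \textsf{hyperbolic} if it translates a line of $\Delta$ by a
positive distance $\ell(\gamma)$.

\begin{definition}
Let $\Delta'$ be obtained from $\Delta$ by adding a vertex at the midpoint of
each edge inverted by $\Gamma$; distances are still measured in $\Delta$. Let
$X$ be the finite graph $\Gamma\backslash\Delta'$. The \textsf{mass} of a
vertex of $X$ is $1/\#\Gamma_x$, where $x$ is any lift of it. The
\textsf{vertex mass} $\VM(\Gamma)$ is the total mass of the vertices of $X$
that come from vertices of $\Delta$.
\end{definition}

The quotient of $\Gamma$ by the subgroup generated by the stabilizers of the
vertices of $\Delta'$ is the free group $\pi_1(X)$
\cite[I.5.4, Cor.~1 to Thm.~13]{Se}. These stabilizers are finite, so they die
in every free quotient. Hence
\[
\corank\Gamma=b_1(X).
\]

We include the proof of a standard fact (cf.~\cite[I.6.5]{Se}).

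\begin{lemma}\label{lem:product}
Let $x\neq y$ be vertices of $\Delta'$. Suppose that $g\in\Gamma_x$ moves the
first edge of the segment $[x,y]$ and that $h\in\Gamma_y$ moves its last edge.
Then $hg$ is hyperbolic and $\ell(hg)=2\dist(x,y)$.
\end{lemma}

\begin{proof}
The path $\alpha=[x,y]\cup h[y,x]$ runs from $x$ to $hx=hgx$ without
backtracking. Let $e$ be its first edge. Then $\alpha$ ends with the reverse
of $he$, while $hg\alpha$ begins with $hge\neq he$. So the paths
$(hg)^k\alpha$, $k\in\Z$, join to form a line, which $hg$ translates by the
length of $\alpha$.
\end{proof}

\begin{theorem}\label{thm:tree}
If $\ell(\gamma)\geq7$ for every hyperbolic $\gamma\in\Gamma$, then
\[
\corank\Gamma\geq1+\VM(\Gamma)/10 .
\]
\end{theorem}

\begin{proof}
The oriented edges leaving a vertex of $X$ correspond to the orbits of
$\Gamma_x$ on the edges leaving a lift $x$. Call an oriented edge of $X$ an
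\textsf{arrow} if its orbit has more than one element. The orbit sizes at $x$
are $(1,1,1)$, $(1,2)$, or $(3)$, or else $(2)$ if $x$ is a midpoint. So no
arrow leaves a trivalent vertex of $X$, and exactly one leaves every other
vertex. Let $t$ be the number of trivalent vertices of $X$ and $l$ the number
of leaves (vertices of valence $1$). Euler's formula gives
\begin{equation}\label{euler}
2b_1(X)-2=t-l .
\end{equation}

Write $\bar e$ for the reverse of $e$. A path without backtracking in $X$
lifts to a segment in $\Delta'$, so Lemma \ref{lem:product} and the hypothesis
show:
\begin{itemize}
\item[$(*)$] if $e_1\cdots e_k$ is a path without backtracking in $X$ and
$1\leq k\leq3$, then $e_1$ and $\bar e_k$ are not both arrows.
\end{itemize}
We use the three values of $k$ in turn.

By $(*)$ with $k=1$, the reverse of an arrow is not an arrow. Thus no arrow
enters a leaf. Also, the stabilizer of a lifted arrow equals that of its head
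and is a proper subgroup of that of its tail. So mass at least doubles along
each arrow, and there is no cycle of arrows.

By $(*)$ with $k=2$, at most one arrow enters any vertex. The arrows therefore
partition the vertices of $X$ into $t$ directed chains, one ending at each
trivalent vertex; a chain may be a single vertex. Each chain has total mass at
most $1+\frac12+\frac14+\cdots=2$, whence
\begin{equation}\label{chains}
\VM(\Gamma)\leq2t .
\end{equation}
Call a vertex a \textsf{source} if it begins a chain and is not a leaf. Every
leaf begins a chain, so the number of sources is $u=t-l$.

Now let $w$ be a trivalent vertex that is not a source, and let $e$ be the
arrow entering it. Let $f\neq\bar e$ be either of the other two edges leaving
$w$, and let $y$ be its head. By $(*)$ for the path $ef$, the edge $\bar f$ is
not an arrow, so $y$ is not a leaf. If an arrow $e'$ entered $y$, then
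$e'\neq f$ since no arrow leaves $w$, and the path $ef\bar e'$ would violate
$(*)$ with $k=3$. So $y$ is a source.

There are at least $t-u$ such vertices $w$, and at most $3u$ oriented edges
enter sources. Hence $2(t-u)\leq3u$, that is, $2t\leq5u$. By \eqref{chains}
and \eqref{euler}, $\VM(\Gamma)\leq5u=10(b_1(X)-1)$.
\end{proof}

\section{Unitary groups over $\Z[\zeta_n,1/2]$ and their tree}
\label{sec:unitary}

\subsection{Quaternions}\label{sec:quat}

If $m=2^a$ or $m=3\cdot2^a$, then $K_m$ has only one prime above $2$. In $F$
the prime $2$ is totally ramified, say $(2)=\fp^d$. The algebra
\[
\bH=\left\{\begin{bmatrix}a&b\\-\overline b&\overline a\end{bmatrix}
\;\middle|\; a,b\in K_n\right\}
\]
is the Hamilton quaternion algebra over $F$, with reduced norm $\det$. A
superscript $1$ will denote elements of reduced norm $1$. The algebra $\bH$
splits at all odd primes and ramifies at the $d$ real places. Since $d$ is
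even, it splits at $\fp$ too. Thus $\bH^\times/F^\times\leq\PGLT(F_\fp)$ acts
on the Bruhat-Tits tree $\Delta$ of $\SLT(F_\fp)$, which is trivalent
\cite[II.1]{Se}.

Let $\M\subset\bH$ consist of the matrices with $a,b\in\Z[\zeta,1/2]=R[i]$.
It is spanned over $R$ by the usual quaternion basis, so it has unit
discriminant and is a maximal $R$-order. We have $\M^1=\SUT(\Z[\zeta,1/2])$
and $\Gamma_1=\M^1/\{\pm1\}$.

An element $\delta\in\Z[\zeta,1/2]$ with $\delta\overline\delta=1$ is a unit
at the one prime above $2$, and so lies in $\langle\zeta\rangle$ by
Kronecker's theorem. This applies to determinants and to scalars in
$\UT(\Z[\zeta,1/2])$. Hence $[\Gamma_0:\Gamma_1]=2$, the other coset being
that of $\diag(1,\zeta)$. This matrix is proportional to
$\diag(1+\overline\zeta,1+\zeta)\in\M$, whose determinant
\[
p=(1+\zeta)(1+\overline\zeta)=(\zeta_{2n}+\overline\zeta_{2n})^2
\]
lies in $R^\times$ because $1+\zeta$ divides $1-(-\zeta)^{n/2}=2$. So inside
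$\PGLT(\BC)$ we have
\[
\Gamma_1\leq\Gamma_0\leq\M^\times/R^\times\leq\bH^\times/F^\times ,
\]
and each element of $\Gamma_0$ is represented by an element of $\M$ of
determinant $1$ or $p$. In particular $\Gamma_0$ and $\Gamma_1$ act on
$\Delta$.

\subsection{The mass formula}

We use two classical theorems on $\bH$. A hat denotes finite ad\`elic points.
The first is strong approximation: $\bH^1\cdot\SLT(F_\fp)$ is dense in
$\widehat\bH^1$ \cite[Thm.~III.4.3]{Vi}. The second is the mass formula for the
norm one group, which expresses that its Tamagawa number is $1$
(\cite[Sects.~III.2, V.2]{Vi}; see also \cite[Sect.~3]{XY}). For a maximal
$\Z_F$-order $\mN\subset\bH$ it reads
\begin{equation}\label{massformula}
\sum_{g\in\bH^1\backslash\widehat\bH^1/\widehat\mN^1}
\frac1{\#(\bH^1\cap g\widehat\mN^1g^{-1})}=2^{-d}\,|\zeta_F(-1)|=\frac{M_n}2,
\end{equation}
where the index set and the groups in the denominators are finite.

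\begin{proposition}\label{prop:mass}
The groups $\Gamma_0$ and $\Gamma_1$ act on $\Delta$ with finite stabilizers
and finitely many orbits of vertices, and $\VM(\Gamma_0)=M_n$,
$\VM(\Gamma_1)=2M_n$.
\end{proposition}

\begin{proof}
A vertex $x$ of $\Delta$ corresponds to a maximal $\Z_F$-order $\mN$ with
$\mN[1/2]=\M$, and $\mN_\fp^1$ is the stabilizer of $x$ in $\SLT(F_\fp)$. By
strong approximation, the index set in \eqref{massformula} is
$\M^1\backslash\SLT(F_\fp)/\mN^1_\fp$. This is the set of $\M^1$-orbits in
$\SLT(F_\fp)x$, and the denominators are the orders of the stabilizers in
$\M^1$. Dividing by $\pm1$ doubles each term, and $\SLT(F_\fp)$ has two orbits
of vertices. Hence $\VM(\Gamma_1)=2M_n$. Finally, a $\Gamma_0$-orbit either
splits into two $\Gamma_1$-orbits with unchanged stabilizers, or is one
$\Gamma_1$-orbit with stabilizers half as large. So
$\VM(\Gamma_1)=2\VM(\Gamma_0)$.
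\end{proof}

Put $D=\Disc(F)$. The conductor-discriminant formula gives $D=(2d)^d/2$ for
$n=2^s$ and $D=(\sqrt3\,d)^d$ for $n=3\cdot2^s$. The functional equation gives
$M_n=2D^{3/2}(4\pi^2)^{-d}\zeta_F(2)$. The Euler factor of $\zeta_F(2)$ at
$\fp$ is $4/3$. The product of the others lies between $1$ and
$\prod_{q}(1-q^{-2})^{-d}=(\pi^2/8)^d$, where $q$ runs over the odd primes.
Since $4\pi^2<40$,
\begin{equation}\label{size}
\frac83\cdot\frac{D^{3/2}}{40^d}<M_n\leq\frac83\cdot\frac{D^{3/2}}{32^d},
\qquad\text{and so}\qquad M_n=2^{\Theta(n\log n)}.
\end{equation}

\subsection{Translation lengths}

\begin{theorem}\label{thm:length}
Every hyperbolic $\gamma\in\Gamma_0$ satisfies $\ell(\gamma)\geq d/4$.
\end{theorem}

\begin{proof}
Suppose that $1\leq\ell(\gamma)<d/4$. Then $d>4$, so $N=2^{s-1}$ is divisible
by $8$. Put $\eta=\zeta_{2^s}$. We work in the field
$\Q(\omega,\eta)\supseteq K_n$, whose ring of integers is
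$\Z[\omega,\eta]\cong\Z[\omega][Y]/(Y^N+1)$. Let $v$ be its unique valuation
with $v(2)=1$. Then $v(1+\eta)=1/N$, and $\val_\fp=d\cdot v$ on $F$.

Represent $\gamma$ by $A\in\UT(\Z[\zeta,1/2])$. In $\PGLT(F_\fp)$ the
hyperbolic element $\gamma$ is conjugate to $\diag(\lambda,1)$ with
$\val_\fp(\lambda)=\ell(\gamma)$. The function $\Tr^2/\det$ is unchanged by
scaling, so $(\Tr A)^2/\det A=\lambda+2+\lambda^{-1}$. As $\det A$ is a root of
unity, $v(\Tr A)=-\ell(\gamma)/(2d)$. Thus $z=2\Tr A$ satisfies
\begin{equation}\label{val}
7/8<v(z)<1 .
\end{equation}
In particular $z$ is integral; write $z=\sum_{j=0}^{N-1}c_j\eta^j$ with
$c_j\in\Z[\omega]$.

Complex conjugation commutes with every automorphism $\sigma$ of
$\Q(\omega,\eta)$. So each $A^\sigma$ is a nonscalar unitary matrix, and
$|z^\sigma|<4$. Averaging over the $N$ automorphisms that fix $\omega$ gives
\[
\sum_j|c_j|^2=\frac1N\sum_\sigma|z^\sigma|^2<16 .
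\]
A nonzero element of $\Z[\omega]$ has absolute value at least $1$, so fewer
than $16$ of the $c_j$ are nonzero.

On the other hand, let $f\in\F_4[Y]$ be the reduction of $\sum c_jY^j$ modulo
$2$. By \eqref{val}, $f$ is nonzero and vanishes at $Y=1$ to order
$Nv(z)>7N/8$. Hence
\[
f=g\cdot(1+Y)^{7N/8}=g\cdot\big(1+Y^{N/8}+Y^{2N/8}+\cdots+Y^{7N/8}\big)
\]
with $g\neq0$, $g(1)=0$, and $\deg g<N/8$. Then $g$ has at least two terms, and
its eight shifts do not overlap. So $f$ has at least $16$ terms, a
contradiction.
\end{proof}

\section{The contribution of torsion}\label{sec:torsion}

Let $\Gamma$ be $\Gamma_0$ or $\Gamma_1$, with $\Delta'$ and $X$ as in Section
\ref{sec:trees}. As a subgroup of $\PUT(\BC)$, it acts faithfully by rotations
on the sphere of lines in $\BC^2$. A \textsf{pole} of $\Gamma$ is a line fixed
by a nontrivial torsion element. Each such element has exactly two poles.

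\begin{lemma}\label{lem:poles}
\begin{enumerate}[\upshape (a)]
\item\label{poles1}
Every pole is an eigenline of some $x\in\M$ with eigenvalue
$\xi\in\{i,\sqrt{-p},\omega\}$.
\item\label{poles2}
The fixed set in $\Delta'$ of a nontrivial torsion element is a nonempty finite
tree. The stabilizer $\Gamma_P$ of a pole $P$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{poles1}: A nontrivial torsion element has a power $\gamma$ of prime
order $q$, with the same poles. Evaluating $\Tr^2/\det$ on $\gamma$ shows that
$\zeta_q+\overline\zeta_q\in F$. Since $F$ is unramified outside $6$, we have
$q\leq3$. Represent $\gamma$ by $x\in\M$ of determinant $1$ or $p$. If $q=2$,
then $\Tr x=0$, so $x^2=-1$ or $x^2=-p$. If $q=3$, then $\gamma\in\Gamma_1$,
and we may take $\det x=1$ and $\Tr x=-1$. In each case $x$ has eigenvalues
$\xi,\overline\xi$ with $\xi$ in our list, and replacing $x$ by $\Tr x-x$
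interchanges them.

\eqref{poles2}: A finite group acting on a tree without inversions fixes a
nonempty subtree. For its finiteness it suffices to treat $\gamma$ as above.
The quadratic extension $F(\xi)$ of $F$ lies in $K_{3\cdot2^{s+1}}$, so $\fp$
does not split in it. Hence $x$ has no eigenline in $F_\fp^2$, which means that
$\gamma$ fixes no end of $\Delta$. Its fixed tree thus contains no infinite ray
and is finite. The group $\Gamma_P$ consists of rotations about one axis and is
abelian. It therefore preserves the finite fixed tree of any of its nontrivial
torsion elements, and so is finite.
\end{proof}

\begin{proposition}\label{prop:identity}
With $P$ running over the $\Gamma$-orbits of poles,
\[
2\corank\Gamma-2=\VM(\Gamma)-\sum_P\Big(1-\frac1{\#\Gamma_P}\Big).
\]
\end{proposition}

\begin{proof}
Consider the triples $(c,\gamma,P)$ in which $c$ is a vertex or unoriented edge
of $\Delta'$, $1\neq\gamma\in\Gamma_c$, and $P$ is a pole of $\gamma$. They
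form finitely many $\Gamma$-orbits. Weight each orbit by $(-1)^{\dim c}$
divided by the order of its stabilizer, and let $W$ be the total weight. We
compute $W$ twice by the orbit-stabilizer formula.

Group the triples by the orbit of $P$. Each $\gamma\in\Gamma_P\setminus\{1\}$
fixes a finite tree, which has Euler characteristic $1$. Hence
$W=\sum_P(\#\Gamma_P-1)/\#\Gamma_P$.

Grouping instead by the orbit of $c$ gives
\[
W=\sum_c(-1)^{\dim c}\,\frac{2(\#\Gamma_c-1)}{\#\Gamma_c}
=2-2b_1(X)-2\sum_c\frac{(-1)^{\dim c}}{\#\Gamma_c}.
\]
In the last sum, share the term of each edge equally between its two ends. The
orbit of a vertex $y$ of valence $k$ in $\Delta'$ then contributes
$(1-k/2)/\#\Gamma_y$. Here $k=2$ for midpoints and $k=3$ otherwise, so the sum
is $-\VM(\Gamma)/2$. Thus $W=2-2\corank\Gamma+\VM(\Gamma)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The main theorem for $n\geq128$ and for $n\leq24$}

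The class of $\diag(\zeta,\overline\zeta)$ in $\Gamma_1\leq\Gamma$ has order
$n/2\geq4$, so the sum in Proposition \ref{prop:identity} is at least $3/4$.
Since $\VM(\Gamma)\leq2M_n$, we have for every $n$
\begin{equation}\label{upper}
\corank\Gamma\leq M_n+5/8 .
\end{equation}

If $n\geq128$, then $d\geq32$, so all hyperbolic elements have
$\ell(\gamma)\geq8$ by Theorem \ref{thm:length}. Theorem \ref{thm:tree} and
Proposition \ref{prop:mass} give $\corank\Gamma\geq1+M_n/10$. With
\eqref{upper} and \eqref{size}, this proves Main Theorem
\ref{main}\eqref{main1}, and also \eqref{main2} for $n\geq128$.

For $n=8,12,16,24$ we have $(d,D)=(2,8)$, $(2,12)$, $(4,2048)$, $(4,2304)$. In
each case \eqref{size} gives $M_n\leq9/32$. Then \eqref{upper} gives
$\corank\Gamma\leq29/32$, so the corank is $0$.

\subsection{The main theorem for $n=32,48,64,96$}

It remains to show that the corank is positive for these four $n$. A surjection
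$\Gamma_0\to\Z$ is nonzero on $\Gamma_1$, so we need only treat $\Gamma_0$. Let
$\nu$ be the number of $\Gamma_0$-orbits of poles. By Proposition
\ref{prop:identity}, it is enough to prove $\nu\leq M_n$.

We use the following class numbers $h_m$ of $K_m$. The relative class numbers
are in the tables of \cite{Wa}, and the real subfields are known
unconditionally to have class number $1$ \cite{vdL}.
\[
h_{32}=h_{48}=1,\qquad h_{64}=17,\qquad h_{96}=9,\qquad h_{128}=359057,\qquad
h_{192}=61353 .
\]
For these $m$ and any subfield $L\subseteq K_m$,
\begin{equation}\label{cft}
\text{the narrow class number of $\Z_L[1/2]$ divides $h_m$.}
\end{equation}
Indeed, the corresponding class field $L'/L$ is abelian, unramified at finite
primes, and totally split above $2$. Since $K_m$ has one prime above $2$, we
have $L'\cap K_m=L$. So $L'K_m/K_m$ is an unramified abelian extension of degree
$[L':L]$.

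In particular the narrow class number of $R$ is odd, so $R$ has units of all
$2^d$ signatures. By the unit theorem $[R^\times:(R^\times)^2]=2^{d+1}$, so the
squares have index $2$ in the group $R^\times_+$ of totally positive units. The
map $\det:\M^\times/R^\times\to R^\times_+/(R^\times)^2$ has kernel $\Gamma_1$.
It follows that $\Gamma_0=\M^\times/R^\times$.

Let $S$ be an $R$-order in a quadratic extension $L$ of $F$. An $F$-embedding
$\iota:L\to\bH$ is an \textsf{optimal embedding} of $S$ if
$\iota^{-1}(\M)=S$. Since $\M$ is a full matrix ring at every prime of $R$,
Eichler's theorem shows that these fall into at most $h(S)=\#\Pic S$ classes
under conjugation by $\M^\times$ \cite[Thm.~30.4.7, Prop.~30.5.3]{Vo}.

By Lemma \ref{lem:poles}\eqref{poles1}, each pole $P$ gives an embedding
$\iota:F(\xi)\to\bH$, $\xi\mapsto x$, which is optimal for some order $S$
containing $\xi$. We recover $P$ as the line on which every $\iota(a)$ acts by
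$a$, so conjugate embeddings give poles in the same $\Gamma_0$-orbit. Therefore
\[
\nu\leq\sum_S h(S),
\]
summed over the subrings $S$ of $\BC$ that are $R$-orders of $F(\xi)$
containing $\xi$, for some $\xi\in\{i,\sqrt{-p},\omega\}$.

The orders $R[i]\subset K_n$ and $R[\sqrt{-p}]\subset K_{2n}$ have unit
discriminant and so are maximal. If $n=32$ or $64$, then
$R[\omega]\subset K_{3n}$ has squarefree discriminant $3R$ and is maximal too.
By \eqref{cft},
\[
\nu\leq h_n+h_{2n}+h_{3n}\qquad(n=32,\,64).
\]

Now let $n=48$ or $96$. The prime $3$ is inert in the real subfield of
$K_{2^s}$, and $F$ is obtained from that field by adjoining $\sqrt3$. So
$\fq=\sqrt3R$ is prime, of norm $3^{d/2}$. As $R[\omega]=R+\fq R[i]$, the only
larger order is $R[i]$, which has been counted. There is an exact sequence
\cite[Sect.~I.12]{Ne}
\[
1\longrightarrow\frac{R[i]^\times}{R[\omega]^\times}\longrightarrow
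\frac{(R[i]/\fq R[i])^\times}{(R/\fq)^\times}\longrightarrow
\Pic R[\omega]\longrightarrow\Pic R[i]\longrightarrow1 .
\]
The second group has order at most $3^{d/2}+1$. The first has order at least
$n/6$, because $i\notin R[\omega]$ forces
$\langle\zeta\rangle\cap R[\omega]=\langle\zeta_6\rangle$. Hence
\[
\nu\leq h_n+h_{2n}+6h_n(3^{d/2}+1)/n\qquad(n=48,\,96).
\]

Comparing these bounds with the lower bound \eqref{size} gives the table below.
\[
\begin{array}{c|c|c|c|c}
n&d&D&\nu\leq&M_n>\\ \hline
32&8&2^{31}&27&40\\
48&8&2^{24}3^4&20&20\\
64&16&2^{79}&420427&10^{10}\\
96&16&2^{64}3^8&65053&10^9
\end{array}
\]
In every case $\nu<M_n$, so the corank is positive. Finally, a group generated
by torsion elements has no nontrivial free quotient, which gives the last
assertion of Main Theorem \ref{main}. \qed

\end{document}
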